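# Two-sided a posteriori error bounds for the heat equation without coupling between mesh size and time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit a posteriori error estimators for finite element approximations of the heat equation that bound the error from above and from below, for arbitrary time steps and arbitrarily changing bisection meshes. In the energy norm and in $L^2(H^1)$ they are equivalent to the error. In $L^\infty(L^2)$, on convex domains, and in the maximum norm, the lower bound has no loss and the upper bound loses only logarithms. The cost is linear up to one logarithm. We also show that no estimator that measures the residual one time step at a time can have these properties. The main tool is the shifted elliptic reconstruction of Katsaounis and Kyza, applied with one shift for each time scale.

## 1. Introduction

Let $u$ solve
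$$\partial_tu-\Delta u=f\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .$$
Let $U$ be a finite element approximation with mesh size $h$ and time step $\tau$, and put $e=u-U$. An estimator is *reliable* if it bounds the error from above and *efficient* if it bounds it from below. We consider the norms $L^2(H^1)$, $L^\infty(L^2)$, $L^\infty(L^\infty)$ and the energy norm
$$\|e\|_E^2=\tfrac12\|e(T)\|^2+\int_0^T\|\nabla e\|^2\,dt .$$

**Previous results.** Reliable estimators in $L^\infty(L^2)$ and $L^\infty(L^\infty)$ go back to Eriksson and Johnson [1]. They were developed further through the elliptic reconstruction of Makridakis and Nochetto [2]; see [3, 4, 5]. Much less is known about efficiency (see the survey [6]).

- In the stronger norm $L^2(H^1)\cap H^1(H^{-1})$, efficiency holds without any relation between $h$ and $\tau$. This is due to Verfürth [7] and, in local form, to Ern, Smears and Vohralík [8]. See also [9] for reconstruction-based estimators.
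- In $L^2(H^1)$, Verfürth [10] needs $\tau\simeq h^2$. Ern, Smears and Vohralík [11] need $h^2\lesssim\tau$, and they add the temporal jump estimator to the error.
- In the energy norm, Smears [12] proves efficiency for the implicit Euler method on a fixed mesh, for one particular interpolation in time. He assumes $h^2\lesssim\tau$ and $H^1$-stability of the $L^2$-projection.
- For the remaining norms, [11] records that "no analysis of efficiency is yet available". We know of no later result of this kind in $L^\infty(L^2)$ or $L^\infty(L^\infty)$.

**New results.** We prove the following bounds, where $L$ is a logarithm of the smallest time step and mesh size.

| Norm | Bound | Domain |
|---|---|---|
| energy, $L^2(H^1)$ | $\eta\lesssim\Vert e\Vert\lesssim\eta$ | Lipschitz polyhedron |
| $L^\infty(L^2)$ | $\eta\lesssim\Vert e\Vert\lesssim L\eta$; a variant has the sharp factor $\sqrt L$ | convex polyhedron |
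| $L^\infty(L^\infty)$ | $\eta\lesssim\Vert e\Vert\lesssim L^2\eta$ | Lipschitz polyhedron |

There is no condition linking $h$ and $\tau$, consecutive steps, or consecutive meshes. We do not use Galerkin orthogonality, so $U$ may come from any time-stepping scheme, mesh transfer or inexact solver. The constants are not explicit, and we do not claim that the factor $L^2$ is optimal.

**The idea.** For the Schrödinger equation, Katsaounis and Kyza [13] define the elliptic reconstruction with $-\Delta$ plus a constant shift adapted to the problem, and they estimate it uniformly in the shift. We average the residual over a time window of length $\delta$ and reconstruct with the shift $1/\delta$. The reconstruction error is then bounded by $e$ alone, without $\partial_te$. Conversely, the reconstruction errors of all scales together control $e$.

We also borrow wavelets in time with level-dependent shifts [14, 15], multilevel evaluation of residuals [16], the weights and thin bubble functions of reaction–diffusion estimators [17, 18], and the partition of unity method [19].

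## 2. The estimators and the theorems

### 2.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polyhedral domain. A *mesh* is a conforming refinement, by newest-vertex bisection, of a fixed admissible initial triangulation. Meshes are uniformly shape regular. Finitely many meshes have a common refinement, their *overlay*, each of whose elements belongs to one of them [20, 21].

Fix a degree $p$. Constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $p$ and the initial triangulation. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, omit $q=2$, and let $q'$ be the conjugate exponent.

Let $0=t_0<\dots<t_N=T$ be the *nodes*, $I_n=(t_{n-1},t_n)$, and $\tau_n=|I_n|\le1$. Let $\mathcal T_0,\dots,\mathcal T_N$ be arbitrary meshes. We assume:

- On $I_n$, both $U$ and $f$ are polynomials of degree $\le p$ in $t$, with values in the piecewise polynomials of degree $\le p$ on $\mathcal T_n$. Moreover $U(t)\in H^1_0$.
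- $u_0\in H^1_0$ is a piecewise polynomial of degree $\le p$ on $\mathcal T_0$.

For general data, apply the results to piecewise polynomial approximations $f_h,u_{0,h}$. By stability of the heat equation, the global bounds then hold up to the usual data oscillation. This is $\|u_0-u_{0,h}\|+\|f-f_h\|_{L^2(H^{-1})}$ in the first row of the table, and $\|u_0-u_{0,h}\|_q+\|f-f_h\|_{L^1(L^q)}$ for $L^\infty(L^q)$.

Let $h_{\min}$ be the smallest element diameter. Let $\tau_*$ be the largest power of two with $\tau_*\le\min(\frac12\min_n\tau_n,\ h_{\min}^2)$, and put
$$L=1+\log_2(1/\tau_*).$$

Write $A=-\Delta$ with Dirichlet conditions and $S(t)=\exp(-tA)$. The operators $S(t)$ and $(1+\delta A)^{-1}$ are contractions on $H^1_0$ and on every $L^q$. Gaussian bounds for the heat kernel [22, Ch. 6] give
$$\|A^kS(t)\|_{L^q\to L^q}\lesssim t^{-k}\exp(-ct),\qquad 0\le k\le3,\quad 1\le q\le\infty. \tag{1}$$

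On $I_n$ put $R_n=f-\partial_tU-AU$. Put $J_n=U(t_n^-)-U(t_n^+)$, with $U(0^-)=u_0$ and $J_N=0$. The residual is the $H^{-1}$-valued measure
$$\langle R,\theta\rangle=\sum_{n=1}^N\int_{I_n}\theta R_n\,dt+\sum_{n=0}^N\theta(t_n)J_n. \tag{2}$$
Extend $e$ by $0$ for $t<0$ and by $S(t-T)e(T^-)$ for $t>T$. Then
$$\partial_te+Ae=R\ \text{ on }\mathbb R,\qquad \int_{\mathbb R}\|\nabla e\|^2dt=\|e\|_E^2. \tag{3}$$

### 2.2 Test functions in time

Let $\Lambda(t)=(1-|t|)_+$. Let $\psi$ be the continuous piecewise linear function supported on $[0,3]$ with values $1,-6,10,-6,1$ at the knots $\frac12,1,\frac32,2,\frac52$. Let $\mathcal B$ consist of the hats $\Lambda(t-k)$, of scale $\delta=1$, and the wavelets $\psi(t/\delta-k)$, of scales $\delta=1,\frac12,\frac14,\dots$, with $k\in\mathbb Z$.

This is the linear Chui–Wang basis, and we use the following facts about it [23, 24]. The dual functions $\tilde\theta$ are the corresponding translates and dilates of two continuous, piecewise linear, exponentially decaying functions $\tilde\Lambda,\tilde\psi$. Both $\psi$ and $\tilde\psi$ are orthogonal to affine functions. Every $\varphi\in H^1(\mathbb R)$ has the $H^1$-convergent expansion $\varphi=\sum_{\mathcal B}c_\theta\theta$ with $c_\theta=\delta_\theta^{-1}\int\varphi\tilde\theta$, and
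$$\sum\delta_\theta c_\theta^2\lesssim\|\varphi\|_{L^2}^2,\qquad \sum\delta_\theta^{-1}c_\theta^2\lesssim\|\varphi\|_{H^1}^2. \tag{4}$$

The estimators use the finite family $\Theta$ consisting of:

1. the members of $\mathcal B$ with $\delta_\theta\ge\tau_*$ whose closed support contains a node;
2. the bubbles $\tau_n^{-k-2}(t-t_{n-1})^{k+1}(t_n-t)1_{I_n}$, $0\le k\le p$, with $\delta_\theta=\tau_n$;
3. the nodal hats $\Lambda((t-t_n)/\tau_*)$, with $\delta_\theta=\tau_*$.

For $\theta\in\Theta\cup\mathcal B$ put
$$r_\theta=\langle R,\theta\rangle,\qquad w_\theta=(1+\delta_\theta A)^{-1}r_\theta .$$
The function $w_\theta$ is a shifted reconstruction error. To see this, let $\delta=\delta_\theta$ and $U_\theta=\delta^{-1}\int_0^T\theta U$. For a semidiscrete Galerkin solution with discrete data and discrete Laplacian $-A_h$, one has
$$(A+\delta^{-1})(U_\theta+w_\theta)=(A_h+\delta^{-1})U_\theta .$$
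This is the reconstruction of [13] with shift $1/\delta$. We use $w_\theta$ only in the proofs.

### 2.3 The estimator in space

We treat three spaces $X=H^1_0,\ L^2,\ L^\infty$, with indices $(m,q)=(1,2),\ (0,2),\ (0,\infty)$. Put $\|v\|_{X(\omega)}=\|\nabla^mv\|_{L^q(\omega\cap\Omega)}$.

A *discrete residual* on a mesh $\mathcal T$ is a functional
$$\langle r,v\rangle=\sum_K\int_Kr_Kv+\sum_F\int_Fr_Fv,$$
where $K$ and $F$ run over elements and faces, $r_K$ and $r_F$ are polynomials of degree $\le p$, and $r_F=0$ on $\partial\Omega$. Each $r_\theta$ is a discrete residual on the overlay of the meshes that contribute to it. Let $[r]$ denote the jump of $\sum_Kr_K1_K$ across a face, with exterior value zero.

**Elements and faces.** Given $0<\delta\le1$, put $\sigma_K=\min(h_K,\sqrt\delta)$ and $\sigma_F=\min(h_F,\sqrt\delta)$. Define
$$\eta_K=\frac{\sigma_K^2}{\delta}\|\nabla^mr_K\|_{L^q(K)},\qquad
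\eta_F=\frac{\sigma_F^{1-m+1/q}}{\delta}\|r_F\|_{L^q(F)}+m\,\frac{\sigma_F^{3/2}}{\delta}\|[r]\|_{L^2(F)} .$$

**Cubes.** The following indicators take the place of Galerkin orthogonality. For $j\ge0$, $s=s_j=2^{-j}$ and $k\in\mathbb Z^d$, let $Q=s(k+(0,3)^d)$. Let $\chi_Q$ be the tensor-product quadratic B-spline on $Q$, and let $Q^*$ be the concentric cube three times as wide. On each level $\sum_Q\chi_Q=1$ and $\int\chi_Q=s^d$. The *children* of $Q$ are the cubes $Q'\subset Q$ of the next level. They cover $Q$, and
$$\chi_Q=\sum_{Q'}a_{QQ'}\chi_{Q'},\qquad a_{QQ'}\ge0,\qquad \sum_Qa_{QQ'}=1,\qquad\sum_{Q'}a_{QQ'}=2^d. \tag{5}$$

Let $\mathcal Q_j$ be the set of level-$j$ cubes that meet $\Omega$. Let $\mathcal P_Q$ be the space of polynomials of degree $\le2$ that vanish on $Q\cap\partial\Omega$. Put $\chi_Q^\circ=\chi_Q$ if $Q\subset\Omega$, and $\chi_Q^\circ=0$ otherwise. Define two finite sets of functions on $\Omega$:

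- $\Xi_Q^0$ consists of the products $\chi_Q\pi$, where $\pi$ runs over a basis of $\mathcal P_Q$ that is orthonormal in $L^2(Q,dx/|Q|)$.
- $\Xi_Q^1$ consists of the functions $\xi-(s^{-d}\int_\Omega\xi)\chi_Q^\circ$ for $\xi\in\Xi_Q^0$, and the differences $\chi_Q^\circ-\chi_{Q'}^\circ$ for the $2d$ nearest translates $Q'$ of $Q$.

Put
$$\beta_Q^m(r)=s^{-d}\max_{\xi\in\Xi_Q^m}|\langle r,\xi\rangle|,\qquad \eta_Q=\delta^{-1}s^{2-m+d/q}\beta^m_Q(r),$$
with $\max\emptyset=0$. Let $j_0$ be the first level with $s_{j_0}\le\sqrt\delta$. A cube $Q\in\mathcal Q_j$, $j\ge j_0$, is *active* if $Q^*$ meets an element with $h_K\le s_j$.

Finally, $\eta_X(r,\delta)$ is the $\ell^q$ norm of the numbers $\eta_\alpha$, where $\alpha$ runs over elements, faces and active cubes. The patch $\omega_\alpha$ is, respectively, $K$, the union of the elements containing $F$, or $Q^*$.

### 2.4 Results

Define
$$\eta_E^2=\sum_{\theta\in\Theta}\delta_\theta\,\eta_{H^1_0}(r_\theta,\delta_\theta)^2,\qquad \eta_q=\max_{\theta\in\Theta}\eta_{L^q}(r_\theta,\delta_\theta)\quad(q=2,\infty).$$
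The odd reflection $\langle R^{\rm odd},\theta\rangle=\langle R,\theta-\theta(2T-\cdot)\rangle$ has the form (2) on the reflected partition of $[0,2T]$. Let $\eta_E^{\rm odd}$ be the quantity $\eta_E$ computed from $R^{\rm odd}$ on that partition.

**Theorem 1.**

(a) $\|e\|_E\simeq\eta_E$ and $\|e\|_{L^2(0,T;H^1_0)}\simeq\eta_E^{\rm odd}$.

(b) If $\Omega$ is convex, then $\eta_2\lesssim\|e\|_{L^\infty(L^2)}\lesssim L\,\eta_2$.

(c) $\eta_\infty\lesssim\|e\|_{L^\infty(L^\infty)}\lesssim L^2\,\eta_\infty$.

(d) For each $X$, every indicator is efficient locally in space and time:
$$\eta_\alpha(r_\theta,\delta_\theta)\lesssim\delta_\theta^{-1}\int_{\operatorname{supp}\theta}\|e(t)\|_{X(\omega_\alpha)}\,dt .$$

(e) Each of these estimators can be evaluated in $O(L\sum_n\#\mathcal T_n)$ arithmetic operations, with no global solve.

Additional test functions improve the logarithm in (b). Put
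$$\rho_\delta(t)=\int_{[0,t)}\exp(-(t-y)/\delta)\,R(dy),\qquad \eta^\sharp=\eta_2+\max_{n,\delta}\eta_{L^2}(\rho_\delta(t_n),\delta),$$
where $\delta$ runs over the powers of two in $[\tau_*,1]$.

**Theorem 2.** If $\Omega$ is convex, then $\eta^\sharp\lesssim\|e\|_{L^\infty(L^2)}\lesssim\sqrt L\,\eta^\sharp$. The cost is $O(LN\,\#\mathcal T_\vee)$, where $\mathcal T_\vee$ is the overlay of all the meshes.

Call an estimator *stepwise* if it depends only on the discretization, on $U$, and on seminorms of the individual $R_n$. The usual residual and equilibrated-flux estimators are stepwise.

**Theorem 3.**

(a) In none of the four norms is a stepwise estimator both reliable and efficient, even up to powers of $L$. This already fails for the implicit Euler–Galerkin method on a fixed mesh.

(b) Let $\mathcal E$ depend only on $R$ and the discretization. Suppose that $\mathcal E\lesssim\|e\|_{L^\infty(L^2)}\le C(L)\mathcal E$, with $C$ nondecreasing, both for $A=-\Delta$ and for $A=-2\Delta$. Then $C(L)\gtrsim\sqrt L$ for large $L$.

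Doubling $A$ changes only the constants in our proofs. So $\eta^\sharp$ is of the kind described in (b), and its factor $\sqrt L$ is optimal in this class.

## 3. The shifted elliptic problem

**Proposition 4.** Let $r$ be a discrete residual on a mesh with element diameters $\ge h_{\min}$. Let $0<\delta\le1$ and $w=(1+\delta A)^{-1}r$.

(i) If $r=a+\delta Ab$ with $a,b\in H^1_0\cap X$, then
$$\eta_\alpha\lesssim\|a\|_{X(\omega_\alpha)}+\|b\|_{X(\omega_\alpha)},\qquad \eta_X(r,\delta)\lesssim\|a\|_X+\|b\|_X .$$

(ii) We have $\|w\|_X\lesssim\eta_X(r,\delta)$ for $X=H^1_0$, and for $X=L^2$ if $\Omega$ is convex. Also $\|w\|_\infty\lesssim L\,\eta_{L^\infty}(r,\delta)$.

Since $\Omega$ is Lipschitz, a ball centred outside $\Omega$ has at least a fixed fraction of its volume outside $\Omega$. We call this *exterior density*.

Every $\xi\in\Xi_Q^m$ lies in $H^1_0\cap W^{2,\infty}(\Omega)$, is supported in $Q^*$, and satisfies $|\nabla^k\xi|\lesssim s^{-k}$ for $k\le2$. If $m=1$, then either $\int\xi=0$ or $|Q^*\setminus\Omega|\gtrsim s^d$. In both cases Poincaré's inequality gives
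$$\Big|\int v\xi\Big|\lesssim s\,|Dv|(Q^*)\qquad(\xi\in\Xi^1_Q) \tag{6}$$
for every $v\in BV(\mathbb R^d)$ that vanishes outside $\Omega$.

### 3.1 Proof of the lower bound

**Lemma 5.** For each cube $Q$, of any level, let $g_Q$ be supported in $Q^*$, with $|g_Q|\lesssim s^{-d/2}$ and $|Dg_Q|(\mathbb R^d)\lesssim s^{d/2-1}$. Suppose $\int g_Q=0$ unless $Q^*$ meets $\partial\Omega$. Then $\sum_Q(v,g_Q)^2\lesssim\|v\|_{L^2}^2$. The same holds on $\mathbb R$ if all the means vanish.

*Proof.* Consider the block of the Gram matrix between two levels with $s'\le s$. Its entries are $O((s'/s)^{d/2})$, and each fine function meets $O(1)$ coarse ones.

Now fix a coarse $g_Q$. By Poincaré's inequality, its entries against the fine functions of mean zero have absolute sum $\lesssim (s')^{1-d/2}|Dg_Q|(\mathbb R^d)\lesssim(s/s')^{d/2-1}$. It meets $O((s/s')^{d-1})$ other fine functions, and these obey the same bound.

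By Schur's test the block has norm $\lesssim(s'/s)^{1/2}$. This is summable over the difference of levels, so the Gram matrix is bounded on $\ell^2$. ∎

*Proof of Proposition 4(i).* Write $M_\alpha=\|a\|_{X(\omega_\alpha)}+\|b\|_{X(\omega_\alpha)}$. We use equivalence of norms on polynomials and $\sigma^2\le\delta$ throughout.

*Elements.* Let $\zeta\ge0$ be a scaled smooth bump compactly supported in the interior of $K$. For $m=0$, test $r_K=a-\delta\Delta b$ with $\zeta r_K$. This gives
$$\|r_K\|_{L^q(K)}\lesssim(1+\delta h_K^{-2})M_K\lesssim\delta\sigma_K^{-2}M_K.$$
For $m=1$, apply the same argument to $\partial_ir_K=\partial_ia-\delta\Delta\partial_ib$.

*Faces.* Choose coordinates with $F\subset\{x_d=0\}$, and write $\sigma=\sigma_F$. For a polynomial $g$ on $F$ put
$$\xi=\zeta(x')\,g(x')\,\Gamma'(x_d/\sigma).$$
Here $\zeta\ge0$ is a bump inside $F$, and $\Gamma\in C_c^\infty(-c,c)$, with $c$ so small that $\xi|_\Omega$ is supported in $\omega_F$.

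For $m=0$, take $g=r_F$ and $\Gamma'(0)=1$. Then
$$\int_F\zeta r_F^2=(a,\xi)-\delta(b,\Delta\xi)-\sum_K\int_Kr_K\xi\ \lesssim\ \delta\sigma^{-2+1/q'}M_F\|r_F\|_{L^{q'}(F)},$$
which gives $\eta_F\lesssim M_F$.

For $m=1$, integration by parts in $x_d$ gives
$$\langle r,\xi\rangle=\Gamma'(0)\int_F\zeta g\,r_F-\sigma\Gamma(0)\int_F\zeta g\,[r]-\sigma\sum_K\int_K\partial_dr_K\,\zeta g\,\Gamma(x_d/\sigma).$$
The same integration by parts in $(a,\xi)$ gives $|\langle r,\xi\rangle|\lesssim\delta\sigma^{-1/2}M_F\|g\|_{L^2(F)}$. By the element estimate, the last term of the display obeys this bound too. Choose first $g=r_F$ with $(\Gamma(0),\Gamma'(0))=(0,1)$, and then $g=[r]$ with $(\Gamma(0),\Gamma'(0))=(1,0)$. This gives $\eta_F\lesssim M_F$. On a boundary face only the second choice is needed, and for it $\xi\in H^1_0$.

The element and face patches have bounded overlap, so these estimates can be summed.

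*Cubes.* For $m=0$ and, using (6), for $m=1$, we have respectively
$$\eta_Q\lesssim\frac{s^2}\delta\|a\|_{X(Q^*)}+s^{2-d/q'}\max_\xi|(b,\Delta\xi)|,\qquad
\eta_Q\lesssim\frac{s^2}\delta\|a\|_{X(Q^*)}+s^{1-d/2}\max_\xi|(\nabla b,\nabla\xi)| .$$
Hölder's inequality gives the local bound, and hence the global one for $q=\infty$. For $q=2$, the terms with $a$ form a geometric series over the levels. For the terms with $b$, apply Lemma 5 to $s^{2-d/2}1_\Omega\Delta\xi$ or to $s^{1-d/2}1_\Omega\partial_i\xi$. ∎

### 3.2 Local approximation

**Lemma 6.** Let $\varphi\in H^1_0$. In each case below there are $\pi_Q\in\mathcal P_Q$ such that the $\ell^{q'}(\mathcal Q_j)$ norms $\varepsilon_j$ of the numbers $\varepsilon_Q=\|\varphi-\pi_Q\|_{L^{q'}(Q^*\cap\Omega)}$ satisfy the stated bound.

(a) For $q'=2$: $\ \sum_js_j^{-2}\varepsilon_j^2\lesssim\|\nabla\varphi\|^2$.

(b) For $q'=2$, $\Omega$ convex and $\Delta\varphi\in L^2$: $\ \sum_js_j^{-4}\varepsilon_j^2\lesssim\|\Delta\varphi\|^2$.

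(c) For $q'=1$ and $\Delta\varphi\in L^\infty$: $\ \sup_js_j^{-2}\varepsilon_j\lesssim\|\Delta\varphi\|_1$.

*Proof.* We start with an estimate of Dorronsoro type [25]. For $v\in H^k(\mathbb R^d)$, $k=1,2$, there are quadratics $\hat\pi_Q$ with
$$\sum_Qs^{-2k}\Big(\|v-\hat\pi_Q\|^2_{L^2(Q^*)}+(k-1)s^2\|\nabla(v-\hat\pi_Q)\|_{L^2(Q^*)}^2\Big)\lesssim|v|_{H^k}^2. \tag{7}$$
To see this, split $v$ on each level at frequency $1/s$, and approximate the low part by the Bramble–Hilbert lemma. A frequency of modulus $\nu$ then receives the total weight
$$\sum_{s\nu\le1}s^{6-2k}\nu^6+\sum_{s\nu>1}s^{-2k}\big(1+(k-1)s^2\nu^2\big)\lesssim\nu^{2k},$$
and Plancherel's theorem gives (7). Below, $D(x)=\operatorname{dist}(x,\partial\Omega)$.

(a) Extend $\varphi$ by zero. Take $\pi_Q=\hat\pi_Q$ if $Q\subset\Omega$, and $\pi_Q=0$ otherwise. The cubes of the second kind contribute $\lesssim\|\varphi/D\|^2\lesssim\|\nabla\varphi\|^2$, by Hardy's inequality.

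(b) By $H^2$ regularity [26], $\varphi$ has an extension with $\|\varphi\|_{H^2(\mathbb R^d)}\lesssim\|\Delta\varphi\|$. If $Q\subset\Omega$, take $\pi_Q=\hat\pi_Q$. Otherwise $Q$ meets $\partial\Omega$, and there are two cases.

Suppose $Q^*$ meets only one closed facet $G$ of $\Omega$, lying in the hyperplane $H$. Then $H\cap Q^*\subset G$. Take $\pi_Q=\hat\pi_Q-\hat\pi_Q\circ\mathrm{proj}_H\in\mathcal P_Q$. Let $B\subset Q^*$ be a ball of radius $s$ centred on $H\cap Q$. Since $\varphi=0$ on $H\cap B$,
$$\|\hat\pi_Q\circ\mathrm{proj}_H\|_{L^2(Q^*)}\lesssim s^{1/2}\|\hat\pi_Q-\varphi\|_{L^2(H\cap B)} .$$
The trace inequality and (7) therefore control these cubes.

Suppose $Q^*$ meets two facets $G\ne G'$. Take $\pi_Q=0$. Friedrichs' inequality gives $\varepsilon_Q\lesssim s\|\nabla\varphi\|_{L^2(Q^*\cap\Omega)}$. With $d_G=\operatorname{dist}(\cdot,G)$, these cubes contribute
$$\lesssim\sum_{G\ne G'}\big\|\nabla\varphi/(d_G+d_{G'})\big\|^2 .$$
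If $G$ and $G'$ are parallel, the denominator is bounded below. Otherwise their tangent vectors span $\mathbb R^d$, and a derivative of $\varphi$ tangent to $G$ vanishes on $G$. So it suffices to prove $\|v/d_G\|\lesssim\|v\|_{H^1(\mathbb R^d)}$ whenever $v$ vanishes on $G\subset\{x_d=0\}$.

Let $v_0(x')=v(x',0)$. The one-dimensional Hardy inequality bounds $(v-v_0)/|x_d|$ in $L^2$. Also $d_G(x)^2=x_d^2+d_G(x')^2$, and $1/d_G(x')\lesssim\int_G|x'-y'|^{-d}dy'$ for bounded $x'\notin G$. Integrating in $x_d$ and using $v_0=0$ on $G$, we get
$$\int_\Omega\frac{v_0^2}{d_G^2}\lesssim\iint\frac{|v_0(x')-v_0(y')|^2}{|x'-y'|^d}\,dx'dy'\lesssim\|v\|^2_{H^1(\mathbb R^d)},$$
by the trace theorem. This proves (b).

(c) We first show that
$$\|\varphi\|_{L^1(\{D<\ell\})}\lesssim \ell^2\|\Delta\varphi\|_1\qquad(\ell>0). \tag{8}$$
Let $v=A^{-1}1_{\{D<\ell\}}\ge0$, extended by zero. It is continuous and satisfies $-\Delta v\le1$ in $\mathbb R^d$. By the maximum principle, its maximum $M$ is attained at a point $x$ with $D(x)\le \ell$. The sub-mean-value inequality on $B(x,2\ell)$ and exterior density give $M\le(1-c)M+C\ell^2$. Hence $M\lesssim \ell^2$. The left side of (8) is at most $\int_\Omega v|\Delta\varphi|$, so (8) follows.

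Fix a level $s$. If $\operatorname{dist}(Q,\partial\Omega)\le81\sqrt d\,s$, take $\pi_Q=0$; these cubes are controlled by (8). For the other cubes take the best quadratic approximation in $L^1(Q^*)$.

Cover $\Omega$ by Whitney balls $B=B(x_B,\ell_B)$, with $\ell_B=D(x_B)/8$, such that the balls $4B$ have bounded overlap. Each remaining $Q^*$ lies in some $2B$ with $\ell_B\ge s$. On $4B$ write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the Newtonian potential of $-1_{4B}\Delta\varphi$ and $\varphi_2$ is harmonic. For $d=2$ we normalize the logarithm to vanish at distance $\ell_B$. Then $\|\varphi_1\|_{L^1(4B)}\lesssim \ell_B^2\|\Delta\varphi\|_{L^1(4B)}$.

For the fundamental solution with any pole, the best approximation errors on all cubes of level $s$ add up to
$$\lesssim s^2+s^3\int_{|x|>s}|x|^{-d-1}dx\lesssim s^2 .$$
The first term accounts for the $O(1)$ cubes near the pole, where for $d=2$ we subtract a constant. By Minkowski's inequality, $\varphi_1$ contributes $\lesssim s^2\|\Delta\varphi\|_{L^1(4B)}$. The harmonic part contributes
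$$\lesssim s^3\|\nabla^3\varphi_2\|_{L^1(2B)}\lesssim(s/\ell_B)^3\big(\|\varphi\|_{L^1(4B)}+\ell_B^2\|\Delta\varphi\|_{L^1(4B)}\big).$$
Sum over the balls, grouping them by dyadic radius $\ell\ge s$ and using (8). The total is $\lesssim\big(s^2+\sum_\ell s^3/\ell\big)\|\Delta\varphi\|_1\lesssim s^2\|\Delta\varphi\|_1$. ∎

### 3.3 Proof of the upper bound

*Proof of Proposition 4(ii).* For $j\ge j_0$, let $E_j$ be the $\ell^q$ norm of the $\eta_Q$ over all $Q\in\mathcal Q_j$, active or not.

**Step 1: inactive cubes.** If $Q$ is inactive, then $Q^*$ meets only elements with $h_K>s$. By shape regularity it meets $O(1)$ of them, and $s\lesssim\sigma_\alpha$ for these elements and their faces. Estimate $\langle r,\xi\rangle$ by Hölder's inequality on each element and face. If $m=1$, first apply (6) to $\sum_Kr_K1_K$. This gives
$$\eta_Q\lesssim\sum_{\alpha=K,F}(s/\sigma_\alpha)^{1/2}\,\eta_\alpha(Q^*),$$
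where $\eta_\alpha(Q^*)$ is $\eta_\alpha$ with its norms restricted to $Q^*$. Indeed, the powers of $s/\sigma_\alpha$ that occur are $2$, $1-m+1/q$ and $3/2$.

For $q=2$ we sum a geometric series for each $\alpha$. For $q=\infty$ each $E_j$ is $\lesssim\eta_X$, and the bound decays geometrically once $s_j<h_{\min}$. Thus
$$\sum_jE_j^2\lesssim\eta_X^2\quad(q=2),\qquad\sum_jE_j\lesssim L\,\eta_X\quad(q=\infty). \tag{9}$$

**Step 2: expanding a test function.** Take $\varphi$ and $\pi_Q$ from Lemma 6, and put $\varphi_j=\sum_{\mathcal Q_j}\chi_Q\pi_Q$. Then $\varphi_j\to\varphi$ in $L^{q'}$. By (5), on $\Omega$,
$$\varphi_j-\varphi_{j-1}=\sum_{Q'\in\mathcal Q_j}\chi_{Q'}\mu_{Q'},\qquad \mu_{Q'}=\sum_{Q\in\mathcal Q_{j-1}}a_{QQ'}(\pi_{Q'}-\pi_Q).$$
We have $\mu_{Q'}\in\mathcal P_{Q'}$, because $Q'\subset Q$ implies $\mathcal P_Q\subset\mathcal P_{Q'}$. The set $(Q')^*\cap\Omega$ is contained in $Q^*$ and contains a ball of radius $\gtrsim s_j$. Hence the norms $\|\mu_{Q'}\|_{L^{q'}(Q')}$ have $\ell^{q'}$ norm $\lesssim\varepsilon_j+\varepsilon_{j-1}$.

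By inverse estimates, the telescoping series converges absolutely in $H^{3/4}(\Omega)$ in cases (a) and (b), and in $W^{1,1}(\Omega)$ in case (c). Discrete residuals are continuous on these spaces.

Let $\rho$ be a discrete residual plus a bounded function, and let $B_j(\rho)$ be the $\ell^q(\mathcal Q_j)$ norm of $s_j^{d/q}\beta^0_Q(\rho)$. Applying $\rho$ term by term gives
$$|\langle\rho,\varphi\rangle|\lesssim B_{j_0}(\rho)\big(\|\varphi\|_{q'}+\varepsilon_{j_0}\big)+\sum_{j>j_0}B_j(\rho)(\varepsilon_j+\varepsilon_{j-1}). \tag{10}$$

**Step 3: the case $m=0$.** For $g\in C_c^\infty(\Omega)$ let $\varphi=(1+\delta A)^{-1}g$. Then $(w,g)=\langle r,\varphi\rangle$ and $\|\varphi\|_{q'}+\delta\|\Delta\varphi\|_{q'}\le3\|g\|_{q'}$. Also $B_j(r)=\delta s_j^{-2}E_j$ and $s_{j_0}^2\simeq\delta$. The claim follows from (10), (9) and Lemma 6(b) or (c).

**Step 4: the case $m=1$.** Put $c_Q=s^{-d}\langle r,\chi_Q^\circ\rangle$ and $v_j=\sum_{\mathcal Q_j}c_Q\chi_Q\in H^1_0$. The differences between neighbouring $c_Q$ are bounded by the numbers $\beta^1_Q(r)$, and
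$$\Big(\sum_{\mathcal Q_j}s_j^d\,\beta_Q^1(r)^2\Big)^{1/2}=\delta E_j/s_j.$$
We claim that
$$\|\nabla v_{j_0}\|\lesssim E_{j_0},\qquad\|v_j-v_{j-1}\|\lesssim\delta E_j/s_j\quad(j>j_0),\qquad B_j(r-v_j)\lesssim\delta E_j/s_j. \tag{11}$$

The first bound follows from $\sum\nabla\chi_Q=0$ and $s_{j_0}^2\simeq\delta$.

For the second, each $c_Q$ is a convex combination of the coefficients of its children. If $Q\subset\Omega$ this follows from (5). Otherwise some child is not contained in $\Omega$, and both coefficients vanish. So $v_j(x)$ and $v_{j-1}(x)$ are both convex combinations of level-$j$ coefficients of cubes within distance $O(s_j)$ of $x$. Their difference is bounded by $O(1)$ neighbouring differences.

For the third, let $\xi\in\Xi_Q^0$ and write
$$\langle r-v_j,\xi\rangle=\Big\langle r,\ \xi-\Big(s^{-d}\int_\Omega\xi\Big)\chi_Q^\circ\Big\rangle+(c_Q-v_j,\xi).$$
The first term is at most $s^d\beta^1_Q(r)$ in modulus. On $Q$, the function $c_Q-v_j$ is bounded by neighbouring differences. This proves (11).

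Put $\rho=r-v_{j_0}$. Since $B_j(v)\lesssim\|v\|$ for $v\in L^2$, (11) gives $s_jB_j(\rho)\lesssim\delta\sum_{i=j_0}^j2^{i-j}E_i$. By Young's inequality and (9), $\sum_js_j^2B_j(\rho)^2\lesssim\delta^2\eta_X^2$.

Let $z=(1+\delta A)^{-1}\rho$. By (10) and Lemma 6(a),
$$\|z\|^2+\delta\|\nabla z\|^2=\langle\rho,z\rangle\lesssim\delta\,\eta_X\big(\|\nabla z\|+\delta^{-1/2}\|z\|\big).$$
So $\|\nabla z\|\lesssim\eta_X$. Finally $w=z+(1+\delta A)^{-1}v_{j_0}$, and $\|\nabla v_{j_0}\|\lesssim\eta_X$. ∎

## 4. Proof of Theorem 1

### 4.1 Efficiency

By (3),
$$r_\theta=a_\theta+\delta_\theta Ab_\theta,\qquad a_\theta=-\int\theta'e\,dt,\qquad b_\theta=\delta_\theta^{-1}\int\theta e\,dt. \tag{12}$$
We have $|\theta|+\delta_\theta|\theta'|\lesssim1$, and the support of $\theta$ has length $\lesssim\delta_\theta$. Proposition 4(i) therefore gives (d) and the lower bounds in (b) and (c).

For (a) we need
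$$\sum_\Theta\delta_\theta\big(\|\nabla a_\theta\|^2+\|\nabla b_\theta\|^2\big)\lesssim\int_{\mathbb R}\|\nabla e\|^2dt.$$
For the hats and bubbles this follows from the bounded overlap of their supports. For the wavelets, apply Lemma 5 on $\mathbb R$ to the functions $\delta_\theta^{1/2}\theta'$ and $\delta_\theta^{-1/2}\theta$, which have mean zero, and integrate over $\Omega$.

For $R^{\rm odd}$, formula (12) holds with the even reflection of $e1_{(0,T)}$ about $T$ in $a_\theta$, and its odd reflection in $b_\theta$. The same argument gives $\eta_E^{\rm odd}\lesssim\|e\|_{L^2(0,T;H^1_0)}$.

### 4.2 From the finite family to the whole basis

Put $Z_n(t)=(\tau_n^{-1}+A)^{-1}R_n(t)$ and $z_n=\sup_{I_n}\|Z_n\|_X$, with $z_0=z_{N+1}=0$. Put $W=\max_\Theta\|w_\theta\|_X$.

**Lemma 7.** The quantities $z_n$, $\|J_n\|_X$ and $\|w_\theta\|_X$, $\theta\in\mathcal B$, are all $\lesssim W$. Moreover
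$$\sum_{\mathcal B}\delta_\theta\|w_\theta\|_X^2\lesssim\sum_\Theta\delta_\theta\|w_\theta\|_X^2 .$$
The same holds for $R^{\rm odd}$.

*Proof.* We use only the form (2). For a bubble $\theta$ on $I_n$ we have $w_\theta=\tau_n^{-1}\int\theta Z_n$. These $p+1$ moments determine the polynomial $Z_n$, so
$$z_n+\tau_n\sup_{I_n}\|Z_n'\|_X\lesssim\max\{\|w_\theta\|_X:\ \theta\text{ a bubble on }I_n\}. \tag{13}$$

For $\delta\le\tau_n$, the operator
$$(\delta^{-1}+A)^{-1}(\tau_n^{-1}+A)=1-(1-\delta/\tau_n)(1+\delta A)^{-1}$$
has norm at most $2$ on $X$. Hence
$$\Big\|(1+\delta A)^{-1}\int_{I_n}\theta R_n\Big\|_X\le\frac2\delta\Big\|\int_{I_n}\theta Z_n\Big\|_X. \tag{14}$$

Apply Proposition 4(i) with $r=J_n$, $\delta=\tau_*\le h_{\min}^2$ and $a=b=(1+\tau_*A)^{-1}J_n$. The element indicators are then $\|J_n\|_{X(K)}$. If $\theta_n$ is the nodal hat at $t_n$, (14) gives
$$\|J_n\|_X\lesssim\|(1+\tau_*A)^{-1}J_n\|_X\lesssim\|w_{\theta_n}\|_X+z_n+z_{n+1}. \tag{15}$$

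Now let $\theta\in\mathcal B\setminus\Theta$ have $r_\theta\ne0$. Since all $\tau_n\le1$, it is a wavelet, and there are two cases.

*Its support lies inside one $I_n$.* Since $\int\theta=0$, (14) and Markov's inequality give $\|w_\theta\|_X\lesssim(\delta_\theta/\tau_n)z_n$. There are $O(\tau_n/\delta)$ such wavelets of scale $\delta\le\tau_n$. They contribute $\lesssim\tau_nz_n^2$ to the sum.

*Its support contains a node $t_n$, and $\delta_\theta<\tau_*$.* Then it contains no other node, and (14) gives $\|w_\theta\|_X\lesssim z_n+z_{n+1}+\|J_n\|_X$. There are $O(1)$ such wavelets per node and scale. They contribute $\lesssim\tau_*(z_n+z_{n+1}+\|J_n\|_X)^2$.

In both cases (13) and (15) finish the proof. ∎

### 4.3 Reliability in (a)

Fix an orthonormal eigenbasis of $A$. A superscript $\lambda$ denotes the component along one eigenfunction, with eigenvalue $\lambda\gtrsim1$.

Let $\varphi\in H^1(\mathbb R)$ solve $-\varphi'+\lambda\varphi=e^\lambda$. Then $\|\varphi'\|_{L^2}^2+\lambda^2\|\varphi\|_{L^2}^2=\|e^\lambda\|_{L^2}^2$. Expanding $\varphi$ in $\mathcal B$ and using (4), we get
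$$\|e^\lambda\|_{L^2}^2=\langle R^\lambda,\varphi\rangle=\sum_{\mathcal B}c_\theta(1+\delta_\theta\lambda)w_\theta^\lambda\lesssim\|e^\lambda\|_{L^2}\Big(\sum_{\mathcal B}\delta_\theta|w_\theta^\lambda|^2\Big)^{1/2}.$$
Cancel, square, multiply by $\lambda$, and sum over the eigenbasis. This gives $\|e\|_E^2\lesssim\sum_{\mathcal B}\delta_\theta\|\nabla w_\theta\|^2$. By Lemma 7 and Proposition 4(ii), the right side is $\lesssim\eta_E^2$.

For $L^2(0,T;H^1_0)$, solve the same equation on $(-\infty,T)$ with $\varphi(T)=0$, and extend $\varphi$ oddly about $T$. Then $2\|e^\lambda\|_{L^2(0,T)}^2=\langle(R^{\rm odd})^\lambda,\varphi\rangle$, and the rest of the argument is unchanged.

### 4.4 Reliability in (b) and (c)

Let $X=L^q$. By Proposition 4(ii), it suffices to show that $\|e(t)\|_q\lesssim LW$ for every $t\in(0,T)$ that is not a node. Duhamel's formula reads
$$e(t)=\int_{y<t}S(t-y)\,R(dy).$$
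The identities below hold componentwise in the eigenbasis, and the resulting series converge absolutely in $L^q$.

**Recent times.** If $\kappa$ is smooth, with supremum and total variation $O(1)$, then
$$\Big\|\int_{(t-2\tau_*,t)}\kappa(y)S(t-y)\,R(dy)\Big\|_q\lesssim W. \tag{16}$$
Indeed, the interval meets at most two steps and contains at most one node. The jump is bounded by Lemma 7. On a step we have
$$S(t-y)R_n=\tau_n^{-1}S(t-y)Z_n+\big(\partial_yS(t-y)\big)Z_n.$$
Integrate the second term by parts and use (13).

Let $\gamma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\Phi_\ell(y)=\gamma((t-y)/\ell)\,S(t-y)$. By (16), $e(t)$ differs by $O(W)$ from
$$\int\Phi_{\tau_*}(y)\,R(dy)=\sum_{\theta\in\mathcal B}\Big(\delta_\theta^{-1}\int(1+\delta_\theta A)\Phi_{\tau_*}\tilde\theta\,dy\Big)w_\theta. \tag{17}$$

**Earlier times.** Consider one layer of $\mathcal B$, meaning the hats or the wavelets of one scale $\delta$. For an operator-valued function $F$, put $\mathcal N(F)=\sum_\theta\delta^{-1}\|\int F\tilde\theta\|$, where the sum runs over the layer and the norm is the operator norm on $L^q$. Exponential decay and integration by parts give
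$$\mathcal N(F)+\delta\,\mathcal N(F')\lesssim\delta^{-1}\|F\|_{L^1}.$$
For wavelet layers, the two vanishing moments also give $\mathcal N(F)\lesssim\delta\|F''\|_{L^1}$.

By (1), $\|(1+\delta A)\Phi_\ell''\|_{L^1}\lesssim1/\ell$ for $\ell\ge\delta$. So for wavelet layers,
$$\mathcal N\big((1+\delta A)\Phi_\ell\big)\lesssim\delta/\ell\qquad(\ell\ge\delta). \tag{18}$$
For the hats, (18) holds with $\delta=\ell=1$, because $\|(1+A)\Phi_1\|_{L^1}\lesssim1$. By (18) and Lemma 7, the layers with $\delta\le\tau_*$ together contribute $O(W)$ to (17).

For $\delta>\tau_*$, write $\Phi_{\tau_*}=\Phi_\delta+F$. Here $F=\kappa(y)S(t-y)$, with $\|\kappa\|_{L^1}\lesssim\delta$ and $\|\kappa'\|_{L^1}\lesssim1$. Since $AF=F'-\kappa'S(t-\cdot)$,
$$\mathcal N\big((1+\delta A)F\big)\lesssim\delta^{-1}\|\kappa\|_{L^1}+\|\kappa'\|_{L^1}\lesssim1 .$$
Together with (18) for $\ell=\delta$, this shows that each of the remaining $O(L)$ layers contributes $O(W)$. Hence $\|e(t)\|_q\lesssim LW$.

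### 4.5 Cost

An interval that contains a node and meets $\overline{I_n}$ contains $t_{n-1}$ or $t_n$. So each mesh $\mathcal T_n$ contributes to $O(L)$ of the $r_\theta$, $\theta\in\Theta$. To form $r_\theta$, add the element and face polynomials in the bisection forest, and then restrict them to the leaves in one sweep. This is linear in the total size of the contributing meshes. It remains to evaluate $\eta_X$ on a mesh $\mathcal T$ in $O(\#\mathcal T)$ operations.

By shape regularity, the local mesh size is comparable to a piecewise linear function $h(x)$ with bounded Lipschitz constant. Thus $h\lesssim s$ on $Q^*\cap\Omega$ for every active cube. The number of active cubes is therefore
$$\lesssim\sum_js_j^{-d}\,|\{h\lesssim s_j\}|\lesssim\int_\Omega h^{-d}\simeq\#\mathcal T .$$
We need the moments $\langle r,\chi_Q\pi\rangle$, $\deg\pi\le2$, for the active cubes and their neighbours. An inactive cube meets $O(1)$ elements, so direct integration gives its moments in $O(1)$ operations. For an active cube, (5) gives them from those of its children in $O(1)$ operations. This completes the proof of Theorem 1. ∎

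## 5. Proof of Theorem 2

Put $b=\delta^{-1}\int_0^{t_n}\exp(-(t_n-y)/\delta)\,e(y)\,dy$. By (3),
$$\rho_\delta(t_n)=\big(e(t_n^-)-b\big)+\delta Ab,$$
so Proposition 4(i) gives the lower bound. The $\rho_\delta(t_n)$ can be computed recursively in $n$ on $\mathcal T_\vee$, which gives the cost.

For the upper bound, put $Y_\delta=(1+\delta A)^{-1}\rho_\delta$. Proposition 4(ii) gives $W+\|Y_\delta(t_n)\|\lesssim\eta^\sharp$. On $L^2$, the operator $(1+\delta A)^{-1}(\tau_n^{-1}+A)$ has norm at most $1/\min(\delta,\tau_n)$. Hence, for $t\in I_n$,
$$\|Y_\delta(t)\|\le\|Y_\delta(t_{n-1})\|+\|J_{n-1}\|+z_n\lesssim\eta^\sharp .$$

Since $\rho_\delta'+\delta^{-1}\rho_\delta=R$, we have
$$e(t)=(1+\delta A)Y_\delta(t)+\int_0^tS(t-y)(\delta^{-1}-A)(1+\delta A)Y_\delta(y)\,dy .$$
Let $\Pi_\delta$ be the spectral projection of $A$ onto $[1/\delta,2/\delta)$, or onto $(0,2)$ if $\delta=1$. The last formula gives $\|\Pi_\delta e(t)\|\lesssim\eta^\sharp$ for each of the $L$ values of $\delta$.

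Let $\Pi$ be the projection onto the remaining spectrum $[2/\tau_*,\infty)$. Duhamel's formula and (16) with $\kappa=1$ give
$$\sup_t\|\Pi e\|\le\exp(-4)\sup_t\|\Pi e\|+CW,$$
so $\sup_t\|\Pi e\|\lesssim\eta^\sharp$. The projections are mutually orthogonal, and therefore $\|e(t)\|^2\lesssim L(\eta^\sharp)^2$. ∎

## 6. Proof of Theorem 3

In both parts we take $T=1$ and $u_0=0$.

(a) Fix a mesh and a piecewise polynomial $g\ne0$ that is $L^2$-orthogonal to the finite element space. Take uniform steps $\tau$. Consider the sources $f^+=g$ and $f^-=(-1)^ng$ on $I_n$, with exact solutions $u^\pm$. Both sources are piecewise polynomial, so there is no data oscillation.

In both cases the Euler–Galerkin solution is $U=0$, and the residuals $R_n$ agree up to sign. A stepwise estimator therefore takes the same value on both problems.

The error $u^+$ is nonzero and independent of $\tau$. On the other hand,
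$$u^-(t)=\int_0^tG'(y)S(t-y)g\,dy,\qquad |G|\le\tau.$$
Bound the part $y>t-\tau$ directly, integrate the rest by parts, and use (1). This gives $\|u^-\|_{L^\infty(L^\infty)}\lesssim\tau(1+|\log\tau|)\|g\|_\infty$. The energy identity $\|u^-\|_E^2=\int_0^1(f^-,u^-)$ then gives $\|u^-\|_E^2\lesssim\tau(1+|\log\tau|)\|g\|_\infty^2$.

So in all four norms the ratio of the two errors grows at least like a positive power of $1/\tau$, while $L=O(|\log\tau|)$.

(b) By Weyl's law we can choose orthonormal eigenfunctions $v_1,\dots,v_M$ of $-\Delta$ whose eigenvalues satisfy $2\le\lambda_1\lesssim1$ and $2\lambda_k\le\lambda_{k+1}\lesssim\lambda_k$. Fix a nonzero $\zeta\in C_c^\infty(1,2)$ with $0\le\zeta\le1$, and put
$$u=\sum_{k=1}^M\zeta(\lambda_k(1-t))\,v_k,\qquad f=\partial_tu-\Delta u .$$
The terms have disjoint supports in time, so $\|u\|_{L^\infty(L^2)}\le1$.

Let $\tilde u$ solve $\partial_t\tilde u-2\Delta\tilde u=f$ with zero initial value. Then $(\partial_t-2\Delta)(\tilde u-u)=\Delta u$, which gives
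$$\tilde u(1)=-\Big(\int\exp(-2y)\zeta(y)\,dy\Big)\sum_{k=1}^Mv_k,\qquad\|\tilde u(1)\|\simeq\sqrt M .$$

Replace $f$ by its piecewise constant projection on a uniform discretization with $h\simeq\tau\simeq\lambda_M^{-2}$. This changes $f$ in $L^1(L^2)$, and hence both solutions in $L^\infty(L^2)$, by $O(\tau\lambda_M+h\lambda_M^{1/2})=o(1)$. For this discretization $L\simeq M$.

With $U=0$ the two problems have the same residual, and so the same $\mathcal E$. Efficiency for the first problem gives $\mathcal E\lesssim1$. Reliability for the second gives $\sqrt M\lesssim C(L)$. ∎
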